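\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\id}{\iota}
\newcommand{\om}{\omega}
\newcommand{\h}{\mathcal{H}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\LL}{L_{\infty}(\G)}
\newcommand{\LO}{L_{1}(\G)}
\newcommand{\LT}{L_{2}(\G)}
\newcommand{\CZ}{C_0(\G)}
\newcommand{\CU}{C_u(\G)}
\newcommand{\PU}{\mathcal{P}_u(\G)}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Trivial Poisson Boundaries]
{Trivial Poisson Boundaries over Locally Compact Quantum Groups: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L67; Secondary 43A07, 46L53, 60J50.}

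\begin{abstract}
Kalantar, Neufang and Ruan proved that a locally compact quantum group with separable
predual is amenable if and only if some state on it has only scalar harmonic operators.
We give a short proof that uses just the Hahn--Banach theorem and a geometric series.
We also give a direct proof of their Choquet--Deny theorem for compact quantum groups.
Finally, a small change in our construction removes separability: a state with trivial
Poisson boundary exists exactly when the quantum group is amenable and its reduced
$C^*$-algebra is $\sigma$-unital.
\end{abstract}

\maketitle

\section{Introduction}

Amenability was first defined by the existence of an invariant mean, an object which can
rarely be exhibited. Day \cite{Day} replaced the mean by a net of almost invariant
probability measures. The boundary theory of random walks goes one step further and
replaces the net by a single measure. All three notions make sense for the locally
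compact quantum groups of Kustermans and Vaes. The purpose of this paper is to show that
the passage from the first to the third can be made in a few lines.

Let $\mu$ be a probability measure on a locally compact group $G$. A function
$x\in L_\infty(G)$ is called $\mu$-harmonic when
\[
x(s)=\int_G x(st)\,d\mu(t)\qquad\text{for almost every } s\in G,
\]
and the Poisson boundary of $\mu$ is trivial when all such functions are constant.
Triviality of the boundary forces $G$ to be amenable, and Furstenberg \cite{Furst}
conjectured that, conversely, amenable groups carry measures with trivial boundary.
For $\sigma$-compact groups this was established by Kaimanovich--Vershik \cite{KaiV} and
by Rosenblatt \cite{Ros}.

The study of Poisson boundaries of discrete quantum groups began with Izumi \cite{I},
and Vaes \cite[Lemma 7.1]{Vaes} adapted the Kaimanovich--Vershik construction to discrete
Kac algebras. Kalantar, Neufang and Ruan \cite[Theorems 4.1 and 4.2]{KNR} then proved
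Furstenberg's conjecture for all locally compact quantum groups with separable predual.
Their theorem is the starting point of Viselter's recent work on convolution semigroups
\cite{Vis}. The proof in \cite{KNR} follows \cite{KaiV}. One fixes a rapidly growing
sequence of exponents $n_l$, and chooses the $l$-th state to be almost invariant under
all words of length at most $n_l$ in the earlier states. One then expands a high
convolution power of a convex combination of these states, and sorts the resulting words
by their first letter of large index. The same idea underlies the versions for
semigroupoids \cite{CL} and topological groups \cite{ST}, and the streamlined version
for measured groupoids by B\"uhler and Kaimanovich \cite{BK}.

For groups there are also functional analytic treatments. Bartoszek \cite{Bar} studied
the question from the point of view of Baire category. Closest to ours is the work of
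Willis \cite{Wil}, who expressed triviality of the boundary as density of
$L_1(G)\star(\delta_e-\mu)$ in the augmentation ideal, and connected this with Cohen's
factorization theorem \cite{Coh}. We take this point of view from Willis, and from
Cohen's proof we take the idea of inverting the partial sums of the series that defines
$\mu$. Our proof is a stripped-down form of that approach, made possible by two
observations. First, density is much weaker than factorization, so the solutions of the
truncated equations need not converge and need no estimate. Second, if each term of the
series is a right multiple of the preceding one, then a single inequality controls the
whole tail. Each step of the induction therefore applies the Hahn--Banach theorem to one
vector. There is no almost invariant net, no simultaneous approximation, no auxiliary
sequence of exponents and no expansion of the powers of $\mu$.

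Section 2 fixes the notation. The main theorem is proved in section 3
(Theorem \ref{main}), where we also recover the statement of \cite{KNR} on convolution
powers. In section 4 we give a short proof of the other principal result of \cite{KNR},
the Choquet--Deny theorem for compact quantum groups (Theorem \ref{CD}). In section 5,
which is not needed for either of these proofs, we determine exactly which locally
compact quantum groups admit a state with trivial Poisson boundary
(Theorem \ref{sigma}). No result of \cite{KNR} is used.

\section{Definitions and preliminary results}

Throughout, $\G$ is a locally compact quantum group \cite{KV1}, \cite{KV2}, with von
Neumann algebra $\LL$ and comultiplication $\Gamma$. The predual $\LO$ is a Banach algebra
for the product $f\star g=(f\otimes g)\Gamma$, and $f\mapsto f(1)$ is a character of this
algebra. The set $\St$ of normal states is closed under products and under countable
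convex combinations. We write
\[
I=\{f\in\LO : f(1)=0\}
\]
for the \emph{augmentation ideal}. It is a closed ideal, and its annihilator in $\LL$ is
$\C1$.

For $x\in\LL$ and $f\in\LO$, put $x\star f=(f\otimes\id)\Gamma(x)$, so that
$\langle g,x\star f\rangle=\langle f\star g,x\rangle$ for $g\in\LO$. The quantum group is
\emph{amenable} if some state $F$ on $\LL$ satisfies
\begin{equation}\label{mean}
F(x\star f)=f(1)F(x)\qquad (x\in\LL,\ f\in\LO).
\end{equation}

To state the results in full generality we need states that are not normal. Let $\CZ$ and
$\CU$ be the reduced and the universal $C^*$-algebra of $\G$, let $\pi:\CU\to\CZ$ be the
canonical surjection, and let $\Gamma_u$ be the comultiplication of $\CU$. We recall the
following standard facts (see \cite{Kus}). The inclusions
\[
\LO\subseteq M(\G)=\CZ^*\subseteq M_u(\G)=\CU^*
\]
are isometric homomorphisms of convolution algebras, and $\LO$ is a two-sided ideal in
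$M_u(\G)$. The set $\PU$ of states on $\CU$ contains $\St$ and is closed under
convolution. For $\mu\in\PU$, the formula
\[
\langle f,\Phi_\mu(x)\rangle=\langle f\star\mu,x\rangle\qquad(f\in\LO,\ x\in\LL)
\]
defines a normal unital completely positive map $\Phi_\mu$ on $\LL$, and
\begin{equation}\label{lift}
\Phi_\mu(\pi(a))=\pi\big((\id\otimes\mu)\Gamma_u(a)\big)\qquad(a\in\CU).
\end{equation}
By associativity, $\Phi_\mu^n=\Phi_{\mu^n}$ and $\Phi_\mu(x\star f)=\Phi_\mu(x)\star f$.

The \emph{$\mu$-harmonic operators} are the elements of
$\h_\mu=\{x\in\LL:\Phi_\mu(x)=x\}$. Thus $x\in\h_\mu$ if and only if
\begin{equation}\label{harm}
\langle g,x\rangle=\langle g\star\mu,x\rangle\qquad(g\in\LO).
\end{equation}
We say that the Poisson boundary of $\mu$ is \emph{trivial} if $\h_\mu=\C1$.

\section{Amenability of Quantum Groups}

In this section we prove the main theorem. The invariant mean enters only through the
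following lemma, which is Day's convexity argument \cite{Day} for a single vector.

\begin{lemma}\label{day}
Let $\G$ be an amenable locally compact quantum group and let $g\in I$. Then
$\|g\star\om\|<1$ for some $\om\in\St$.
\end{lemma}

\begin{proof}
Otherwise the convex set $g\star\St$ misses the open unit ball, and the Hahn--Banach
theorem gives $x\in\LL$ with
$\re\langle\om,x\star g\rangle=\re\langle g\star\om,x\rangle\ge1$ for all $\om\in\St$.
This says that $\re(x\star g)\ge1$ in $\LL$. But the state $F$ in \eqref{mean} satisfies
$F(x\star g)=g(1)F(x)=0$.
\end{proof}

\begin{theorem}\label{main}
For a locally compact quantum group $\G$ with $\LO$ separable, the following conditions
are equivalent:
\begin{enumerate}
\item $\G$ is amenable;
\item $\h_\mu=\C1$ for some normal state $\mu\in\LO$;
\item $\h_\mu=\C1$ for some state $\mu\in\PU$.
\end{enumerate}
\end{theorem}

\begin{proof}
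(1) $\Rightarrow$ (2). Let $(f_k)_{k\ge1}$ be a dense sequence in $I$, and let $\sigma_1$
be any normal state. Once $\sigma_1,\dots,\sigma_k\in\St$ have been chosen, put
$\mu_k=\sum_{j\le k}2^{-j}\sigma_j$. Since $\|\mu_k\|<1$, the series
\[
g_k=f_k+f_k\star\mu_k+f_k\star\mu_k^2+\cdots
\]
converges in $I$, and $g_k-g_k\star\mu_k=f_k$. By Lemma \ref{day}, choose $\om_k\in\St$
with $\|g_k\star\sigma_k\star\om_k\|<1$, and put $\sigma_{k+1}=\sigma_k\star\om_k$.
Right multiplication by a state is a contraction, so
\[
\|g_k\star\sigma_j\|<1\qquad\text{for all } j>k.
\]
Now let $\mu=\sum_{j\ge1}2^{-j}\sigma_j\in\St$ and let $x\in\h_\mu$. By \eqref{harm},
\[
\langle f_k,x\rangle=\langle g_k-g_k\star\mu_k,x\rangle
=\langle g_k\star(\mu-\mu_k),x\rangle
=\sum_{j>k}2^{-j}\langle g_k\star\sigma_j,x\rangle .
\]
Hence $|\langle f_k,x\rangle|\le\|x\|$ for every $k$. By density,
$|\langle f,x\rangle|\le\|x\|$ for every $f$ in the vector space $I$. So $x$ annihilates
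$I$, that is, $x\in\C1$.

(2) $\Rightarrow$ (3) is trivial.

(3) $\Rightarrow$ (1). This is the usual averaging argument. For $x\in\LL$, let $E(x)$ be
the weak$^*$ limit of $\frac1n\sum_{k=1}^n\Phi_\mu^k(x)$ along a fixed free ultrafilter.
The map $E$ is unital and positive, and $\Phi_\mu\circ E=E$. Therefore $E(x)=F(x)1$ for
some state $F$. The map $x\mapsto x\star f$ is weak$^*$ continuous and commutes with
$\Phi_\mu$, so it commutes with $E$. Thus $F(x\star f)1=E(x)\star f=f(1)F(x)1$, which is
\eqref{mean}.
\end{proof}

\begin{remark}
The states in $M(\G)$ lie between $\St$ and $\PU$, so Theorem \ref{main} contains
\cite[Theorem 4.2]{KNR}, together with its variants in \cite[Remark 4.3]{KNR} for the
separable case. Since $\mu\ge\frac12\sigma_1$, the state $\mu$ is faithful whenever
$\sigma_1$ is. The proof of {\rm(3)} $\Rightarrow$ {\rm(1)} does not use separability.
\end{remark}

In \cite{KNR} the theorem is deduced from a statement about convolution powers. That
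statement follows from Theorem \ref{main} by the classical device of averaging two
consecutive powers (compare \cite{Fog}).

\begin{proposition}\label{lazy}
Let $\G$ be a locally compact quantum group, let $\mu\in\PU$ satisfy $\h_\mu=\C1$, and put
$\nu=\frac12(\mu+\mu^2)$. Then $\|f\star\nu^n\|\to0$ for every $f\in I$.
\end{proposition}

\begin{proof}
By \eqref{harm}, the subspace $\{g-g\star\mu:g\in\LO\}$ of $I$ has annihilator
$\h_\mu=\C1$, so it is dense in $I$. As $\|\nu^n\|=1$, we may assume that $f=g-g\star\mu$.
Then
\[
f\star\nu^n=2^{-n}\sum_{j=0}^{n+1}
\left[\binom nj-\binom n{j-1}\right]g\star\mu^{n+j}.
\]
The binomial coefficients first increase and then decrease, so the norm of this sum is at
most $2^{1-n}\binom n{\lfloor n/2\rfloor}\|g\|$, which tends to $0$.
\end{proof}

\begin{corollary}[{\cite[Theorem 4.1]{KNR}}]\label{powers}
A locally compact quantum group $\G$ with $\LO$ separable is amenable if and only if some
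$\nu\in\St$ satisfies $\|f\star\nu^n-f(1)\nu^n\|\to0$ for all $f\in\LO$.
\end{corollary}

\begin{proof}
If $\G$ is amenable, take $\mu\in\St$ from Theorem \ref{main} and apply
Proposition \ref{lazy} to $f\star\nu-f(1)\nu\in I$. Conversely, given such a $\nu$, any
weak$^*$ cluster point of $(\nu^n)$ in $\LL^*$ is a state satisfying \eqref{mean}.
\end{proof}

\section{The Compact Quantum Group Case}

We turn to the Choquet--Deny theorem \cite[Theorem 5.3]{KNR}. A state $\mu\in\PU$ is
\emph{non-degenerate} if $y=0$ is the only positive element of $\CU$ with $\mu^n(y)=0$
for all $n\ge1$. The proof in \cite{KNR} combines the structure theory of idempotent
states with a maximum principle that passes through $\CU^{**}$. We use instead the
Hilbert space idea that goes back to Kawada and It\^o \cite{KI}. Versions of it for
quantum groups appear in \cite[Theorem 2.8]{Kal}, for a tracial Haar state, and in
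\cite[Lemma 1.4]{MN}, for faithful states and finite dimensional representations. The
form given here needs neither a trace nor representation theory.

Let $\G$ be compact. Then $\CU$ is unital, and the Haar state $h$ is a faithful normal
state on $\LL$ with $h\star f=f\star h=f(1)h$ for all $f\in\LO$. In particular
$\Phi_h(x)=h(x)1$. For $\nu\in\PU$, the state $h\star\nu$ is normal, so
$h\star\nu=h\star(h\star\nu)=h$, that is, $h\circ\Phi_\nu=h$. By the Kadison--Schwarz
inequality, $\Phi_\nu$ is therefore a contraction for the norm $\|x\|_2=h(x^*x)^{1/2}$.
Consequently
\[
D_x(\nu):=\|x\|_2^2-\re h\big(x^*\Phi_\nu(x)\big)\ge0\qquad(x\in\LL,\ \nu\in\PU).
\]

\begin{lemma}\label{energy}
Let $\G$ be a compact quantum group and let $x\in\LL$. There is a positive element
$y\in\CU$ such that $\nu(y)=D_x(\nu)$ for all $\nu\in\PU$.
\end{lemma}

\begin{proof}
It suffices to find a self-adjoint $y$, as positivity then follows from $D_x\ge0$. If
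$x=\pi(a)$ with $a\in\CU$, then by \eqref{lift} we can take
\[
y=\|x\|_2^2\,1-\re\,\big((h\circ\pi)\otimes\id\big)\big((a^*\otimes1)\Gamma_u(a)\big).
\]
In general, choose $x_j\in\pi(\CU)$ with $\|x_j-x\|_2\to0$, and let $y_j$ be the
corresponding elements. Every $\Phi_\nu$ is a $\|\cdot\|_2$-contraction, so
$D_{x_j}\to D_x$ uniformly on $\PU$. The norm of a self-adjoint element is the supremum
of its absolute values on states. Hence $(y_j)$ is a Cauchy sequence, and its limit is
the required $y$.
\end{proof}

\begin{theorem}\label{CD}
Every non-degenerate state $\mu\in\PU$ on a compact quantum group $\G$ satisfies
$\h_\mu=\C1$.
\end{theorem}

\begin{proof}
Let $x\in\h_\mu$ and take $y$ from Lemma \ref{energy}. Then $\mu^n(y)=D_x(\mu^n)=0$ for all
$n$, so $y=0$. Evaluating at the Haar state gives
\[
0=D_x(h)=\|x\|_2^2-|h(x)|^2=\|x-h(x)1\|_2^2 .
\]
Since $h$ is faithful, $x=h(x)1$.
\end{proof}

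\section{Beyond the Separable Case}

Rosenblatt's theorem assumes only that the group is $\sigma$-compact. The quantum
counterpart of this hypothesis is that $\CZ$ be \emph{$\sigma$-unital}, meaning that it
has a sequential approximate unit or, equivalently, a strictly positive element
\cite[Section 3.10]{Ped}. We show that the construction of section 3 works under this
hypothesis, and that the hypothesis is necessary. We do not know of an earlier reference
for this in the quantum setting.

We use two more standard facts \cite{KV1}, \cite{KV2}. Every normal state on $\LL$ is a
vector state $\om_\xi$ with $\xi\in\LT$. The left fundamental unitary $W$ is a multiplier
of $\CZ\otimes\mathcal K(\LT)$ and satisfies $\Gamma(x)=W^*(1\otimes x)W$. The next lemma
is related to the compactness arguments of Daws and Runde \cite{DR}.

\begin{lemma}\label{sep}
If $\CZ$ is $\sigma$-unital, then $\LO\star\om$ is norm separable for every $\om\in\St$.
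\end{lemma}

\begin{proof}
Write $\om=\om_\xi$, let $p$ be the projection onto $\C\xi$, and let $(e_n)$ be an
approximate unit of $\CZ$. Each $W(e_n\otimes p)$ lies in $\CZ\otimes\mathcal K(\LT)$, so
it is a norm limit of finite sums of tensors $a\otimes t$ with $t$ of finite rank. Hence
there is a separable closed subspace $K\subseteq\LT$ such that all the operators
$W(e_n\otimes p)$ have range in $\LT\otimes K$. Since $e_n\to1$ strongly,
$W(\eta\otimes\xi)\in\LT\otimes K$ for every $\eta\in\LT$. The functional
\[
\om_\eta\star\om:\ x\mapsto
\big\langle(1\otimes x)W(\eta\otimes\xi),W(\eta\otimes\xi)\big\rangle
\]
is therefore given by a trace class operator supported on $K$. Such functionals form a
separable subspace of $\LO$, and the $\om_\eta$ span $\LO$.
\end{proof}

\begin{theorem}\label{sigma}
For an arbitrary locally compact quantum group $\G$, the following conditions are
equivalent:
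\begin{enumerate}
\item $\G$ is amenable and $\CZ$ is $\sigma$-unital;
\item $\h_\mu=\C1$ for some normal state $\mu\in\LO$;
\item $\h_\mu=\C1$ for some state $\mu\in\PU$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Fix $\sigma_1\in\St$. By Lemma \ref{sep}, the subspace
$J=I\star\sigma_1$ of $I$ is separable. Repeat the construction in Theorem \ref{main} with
$(f_k)$ dense in $J$, and with each $\om_k$ replaced by $\om_k\star\sigma_1$. This
replacement preserves the inequality required of $\om_k$. As before, every $x\in\h_\mu$
annihilates $J$. Each $\sigma_j$ now ends with the factor $\sigma_1$, so
$f\star\sigma_j\in J$ for all $f\in I$. Thus
\[
\langle f,x\rangle=\langle f\star\mu,x\rangle
=\sum_{j\ge1}2^{-j}\langle f\star\sigma_j,x\rangle=0\qquad(f\in I),
\]
and $x\in\C1$.

(2) $\Rightarrow$ (3) is trivial.

(3) $\Rightarrow$ (1). Amenability was shown in the proof of Theorem \ref{main}. Take $\nu$
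as in Proposition \ref{lazy}, fix $\om\in\St$, and put $\theta_n=\om\star\nu^n\in\St$.
Choose $a_n\in\CZ$ with $0\le a_n\le1$ and $\theta_n(a_n)\ge\frac12$. The elements
$b_n=(\id\otimes\theta_n)\Gamma(a_n)$ are positive contractions in $\CZ$. If $\chi$ is any
state on $\CZ$, then $\chi\star\om-\om\in I$, so $\|\chi\star\theta_n-\theta_n\|\to0$ by
Proposition \ref{lazy}. It follows that $\chi(b_n)=(\chi\star\theta_n)(a_n)>0$ for large
$n$. Hence $\sum_n2^{-n}b_n$ is a strictly positive element of $\CZ$.
\end{proof}

For a locally compact group $G$, the algebra $C_0(G)$ is $\sigma$-unital exactly when $G$
is $\sigma$-compact, so Theorem \ref{sigma} contains Rosenblatt's solution of
Furstenberg's conjecture. An uncountable discrete abelian group is an example of an
amenable quantum group on which no state has trivial Poisson boundary.

\end{document}
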